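\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\def\pp{\mathbb{P}}
\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}
\def\mm{\mathcal{M}}
\def\oo{\mathcal{O}}
\def\jj{\mathcal{J}}
\def\hh{\mathcal{H}}
\def\End{\mathrm{End}}

\numberwithin{equation}{section}

\begin{document}

\title{Uniform bounds for the order of torsion packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Consider a compact Riemann surface of genus $g\geq 7$ whose jacobian has only integer endomorphisms. We prove that the order of a torsion packet with at least five points is bounded in terms of $g$ alone, unless all but two of the points are totally ramified for one map to the sphere. For trigonal surfaces we need seven points, and for hyperelliptic surfaces five points that are not Weierstrass points. The number five is optimal.
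\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemann surface of genus $g\geq 2$, with jacobian $J$ and canonical Green's function $G$. Call two points $p,q$ of $M$ equivalent if $p-q$ has finite order in $J$. The equivalence classes are Coleman's \emph{torsion packets} \cite{co}. The \emph{order} of a packet is the least positive integer that kills the differences of all its points.

Torsion packets give rise to special values of $G$. If $N(p-q)$ is the divisor of a function $u$, then
\begin{equation} \label{special}
G(p,z)-G(q,z)-G(p,z')+G(q,z')=\frac1N\log\left|\frac{u(z)}{u(z')}\right| \, .
\end{equation}
R.~de Jong \cite{dj} used this identity, with $N=2$, to evaluate $G$ on the Weierstrass points of a hyperelliptic surface. It is natural to ask which other packets exist, and which denominators $N$ they produce.

Much is known about the \emph{size} of a packet. It is finite by Raynaud \cite{ra}, and a given surface has only finitely many packets with more than two points \cite{bp}. K\"uhne \cite{ku} bounded the size in terms of $g$. Explicit bounds are given in \cite{lsw} for surfaces not defined over $\overline{\qq}$, and in \cite{yyz} in general. These results do not restrict the \emph{order}, which is in fact unbounded in every genus. Our purpose is to determine where this unboundedness comes from.

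We say that $M$ is \emph{$B$-general} if every endomorphism $\alpha$ of $J$ with $\mathrm{Tr}(\alpha^\dagger\alpha)\leq B$ is an integer. Here $\dagger$ is the Rosati involution. This condition holds whenever $\End(J)=\zz$. It also holds on dense Zariski open subsets of the moduli space $\mm_g$ and of the hyperelliptic locus $\hh_g$. A finite subset of $M$ is \emph{of ramification type} if some map $M\to\pp^1$ of degree at most $2g+1$ is totally ramified at all but at most two of its points. By Riemann-Hurwitz, the bound on the degree is automatic once three points are totally ramified. By a trigonal surface we mean one of gonality exactly three.

\begin{thmA} For each $g\geq 7$ there is an integer $B=B(g)$ with the following property. Let $M$ be a $B$-general surface of genus $g$, and let $S$ be a torsion packet on $M$ of order larger than $B$.
\begin{enumerate}
\item If $M$ has gonality at least four, then $S$ has at most four points or is of ramification type.
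\item If $M$ is trigonal, then $S$ has at most six points or is of ramification type.
\item If $M$ is hyperelliptic, then at most four points of $S$ are not Weierstrass points.
\end{enumerate}
\end{thmA}

Thus, apart from the listed exceptions, only finitely many denominators occur in (\ref{special}) in each genus. In contrast with the uniform boundedness conjecture for abelian varieties, no field of definition enters the bound.

Some condition on endomorphisms is necessary. Take a double cover of an elliptic curve, branched at $2g-2$ torsion points whose differences all have large order. The ramification points lie in one packet of large order, and this packet is not of ramification type. Bielliptic surfaces also supply the infinite families of large packets in genus two found in \cite{po} \cite{fs}.

Our second result shows that the number four in (1) and (3) cannot be lowered, and that the behavior changes abruptly between four and five points.

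\begin{thmB} Let $g\geq 7$ and $N\geq 1$.
\begin{enumerate}
\item On a dense Zariski open subset of $\mm_g$, every packet has at most four points. The surfaces having a packet with exactly four points and of order larger than $N$ are Zariski dense in $\mm_g$.
\item The surfaces of gonality at least four with $\End(J)=\zz$ that have a packet with at least five points, not of ramification type, lie in a Zariski closed subset of $\mm_g$ of dimension at most $g-2$.
\item On a dense Zariski open subset of $\hh_g$, the packet containing the Weierstrass points has at most $2g+6$ points. The surfaces for which it has exactly $2g+6$ points and order larger than $N$ are Zariski dense in $\hh_g$.
\end{enumerate}
\end{thmB}

The proof of Theorem A has two parts. The relative Manin-Mumford theorem of Z.~Gao and P.~Habegger \cite{gh} shows that packets of unbounded order can only accumulate on families of pointed surfaces with many moduli. This step follows the way in which bounds on the size of packets are derived in \cite{st} and \cite{gh}; for one-parameter families of hyperelliptic surfaces compare \cite{mz}. The main work is to classify these families. We map the surfaces to an algebraic torus by means of their units, and bound the number of moduli by the sections of a normal bundle. In the critical case this bundle has rank two, and it has enough sections only if the surface has gonality at most three.

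The constant $B$ that we obtain is ineffective. We do not treat genus $g\leq 6$, and we do not claim that the number six in the trigonal case is optimal.

\section{Units on pointed surfaces} \label{units}

In this section we give three bounds for the number of moduli of a family of pointed surfaces. Standard facts on curves that we use without reference are in \cite{acgh}. We write $K$ for the canonical bundle, and use additive notation for line bundles.

Let $\mm_{g,n}$ be the fine moduli space of surfaces with $n$ distinct marked points and a level three structure. A \emph{family} is an irreducible subvariety $Y$ of $\mm_{g,n}$. We denote by $(M,D)$ a very general member, where $D$ is the set of marked points. If this member lies in a given countable union of constructible sets, then one of these sets contains a dense open subset of $Y$. In particular, a linear equivalence between divisors supported on $D$ holds on all of $Y$.

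Let $D'\subset D$ be non-empty. A \emph{unit} on $D'$ is a non-zero meromorphic function whose divisor is supported on $D'$. Let $k(D')$ be the rank of the group of units modulo constants. Then
\[ r(D')=|D'|-1-k(D') \]
is the rank of the subgroup of $J$ generated by the differences of points of $D'$. Let $Y_{D'}$ be the closure of the image of $Y$ in $\mm_{g,|D'|}$, and let $\delta(D')$ be its dimension.

Let $W(D')\subset H^0(K+D')$ be the span of the forms $du/u$, for $u$ a unit on $D'$. Taking residues shows that $W(D')$ has dimension $k(D')$ and contains no non-zero holomorphic form. Let $U(D')\subset H^0(2K+D')$ be the span of the products of $W(D')$ with $H^0(K)$.

\begin{lem} \label{tangent} The tangent space of $Y_{D'}$, viewed inside $H^1(-K-D')$, annihilates $U(D')$. Hence $\delta(D')$ is at most the codimension of $U(D')$ in $H^0(2K+D')$.
\end{lem}
\begin{proof} Extend a unit $u$ to the total space over a small polydisk in $Y_{D'}$, with divisor supported on the marked sections. Given a tangent vector $v$, choose holomorphic lifts $v_i$ on the members of an open cover of $M$, tangent to the marked sections. The cocycle $v_i-v_j$ represents the Kodaira-Spencer class $\xi$ of $v$. The functions $v_i(u)/u$ are holomorphic, also at the marked points, and
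\begin{equation} \label{cocycle}
v_i(u)/u-v_j(u)/u=\langle v_i-v_j,\,du/u\rangle \, .
\end{equation}
So $\xi\cdot du/u$ vanishes in $H^1(\oo)$. Now apply Serre duality.
\end{proof}

\begin{lem} \label{hurwitz} Suppose that a map $\pi\colon M\to\pp^1$ of degree $d$ has $m\geq 2$ fibers that are contained, as sets, in $D'$. Then
\[ \delta(D')\leq 2g-1-(m-2)(d-2)+|D'|-m \, . \]
\end{lem}
\begin{proof} Let $s$ be the number of points in these fibers. Apart from the $m$ given values, $\pi$ has at most $2g-2+2d-(md-s)$ branch values. All these values together determine $\pi$ up to finitely many choices. We subtract $3$ for the automorphisms of $\pp^1$ and add $|D'|-s$ for the other marked points. This gives $2g-5+2d-md+m+|D'|$, which is the stated bound.
\end{proof}

For the third bound, let $\Sigma\subset M$ be a finite set. Let $W\subset H^0(K+\Sigma)$ be a subspace such that each point of $\Sigma$ is a pole of some form in $W$. The base divisor $\beta$ of $W$ is then disjoint from $\Sigma$. Put $L=K+\Sigma-\beta$, and define a vector bundle $E$ with determinant $L$ by
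\begin{equation} \label{defE}
0\to L^{-1}\to W^\vee\otimes\oo\to E\to 0 \, .
\end{equation}
We apply this to units $u_1,\ldots,u_k$ that are independent modulo constants. We take for $\Sigma$ the set of their zeros and poles, and for $W$ the span of the $du_j/u_j$. By (\ref{cocycle}), for each tangent vector $v$ of $Y_\Sigma$ the vectors $(v_i(u_1)/u_1,\ldots,v_i(u_k)/u_k)$ glue to a section $\rho(v)$ of $E$. The next result is a logarithmic form of a lemma of Arbarello and Cornalba \cite{ac}.

\begin{prop} \label{normal} If $u_1,\ldots,u_k$ generate the field $\cc(M)$, then $\rho$ induces an injection from the tangent space of $Y_\Sigma$ into $H^0(E)/W^\vee$. In particular $\delta(\Sigma)\leq h^0(E)-k$.
\end{prop}
\begin{proof} The class of $\rho(v)$ in $H^0(E)/W^\vee\subset H^1(L^{-1})$ is, up to sign, the image of the Kodaira-Spencer class of $v$. So injectivity is a constructible condition, independent of the chosen extensions of the units. Suppose that it fails. Then it fails at all points of a polydisk $\Delta\subset Y_\Sigma$ over which the units generate the function field of every fiber.

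For $(y,t)\in\Delta\times(\cc^*)^k$ consider the map
\[ f_{y,t}=(t_1u_1,\ldots,t_ku_k)\colon M_y\setminus\Sigma\to(\cc^*)^k \, . \]
It is proper and birational onto its image, so it is the normalization of its image. A tangent vector at $(y,t)$ is a pair $(v,\lambda)$ with $\lambda\in\cc^k=W^\vee$. The section $\rho(v)+\lambda$ vanishes if and only if the derivative of $f$ along $(v,\lambda)$ is tangent to the image curve at a general point. These are linear conditions with coefficients holomorphic in $(y,t)$, and by assumption they have a non-zero solution everywhere. On a smaller open set they therefore have a nowhere vanishing holomorphic solution.

Let $(y(\tau),t(\tau))$ be an integral curve of this vector field. The map $(\tau,z)\mapsto f_{y(\tau),t(\tau)}(z)$ has rank one, so the image curve is locally independent of $\tau$. Hence so is its normalization, and $y(\tau)$ is constant. Then $t(\tau)$ is not constant, and infinitely many translations preserve the image curve. This is impossible, since $M$ has a finite automorphism group.
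\end{proof}

Assume now that $J$ is simple. Then every field strictly between $\cc$ and $\cc(M)$ is rational. A set $D'$ with $k(D')\geq1$ is therefore of one of two kinds. We call it \emph{birational} if its units generate $\cc(M)$, and \emph{linear} if they generate a rational field $\cc(\pi)$. If $k(D')=1$ then $D'$ is linear.

In the linear case the units on $D'$ are the rational functions of $\pi$ whose zeros and poles have their fibers in $D'$. So exactly $k(D')+1$ fibers of $\pi$ lie in $D'$, and Lemma \ref{hurwitz} gives
\begin{equation} \label{linear}
\delta(D')\leq 2g-1-(k(D')-1)(\deg\pi-2)+r(D') \, .
\end{equation}

\begin{lem} \label{glue} Let $D'$ be linear, and suppose that $\pi$ is totally ramified at two points $p,q$ of $D'$. Then $\cc(\pi)$ is the field generated by the units on $\{p,q\}$. In particular it depends only on $p$ and $q$.
\end{lem}
\begin{proof} The units on $\{p,q\}$ lie in $\cc(\pi)$, and a M\"obius transform of $\pi$ is one of them.
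\end{proof}

\section{A vector bundle of rank two} \label{ranktwo}

In this section $M$ is a non-hyperelliptic surface of genus $g\geq7$ with simple jacobian. For a line bundle $R$ put $c(R)=\deg R-2h^0(R)+2$. We have $c(R)=c(K-R)$. Clifford's theorem gives $c(R)\geq1$ whenever $R$ and $K-R$ are effective and non-trivial.

\begin{lem} \label{clifford} If $h^0(R)\geq3$ and $h^1(R)\geq3$, then $c(R)\geq2$. If $\deg R-h^0(R)\leq2$, then $h^0(R)\leq2$. In particular $h^0(R)\leq2$ whenever $\deg R\leq5$.
\end{lem}
\begin{proof} For the first assertion we may assume $\deg R\leq g-1$. Suppose $c(R)=1$. Then $|R|$ has dimension $e\geq2$ and degree $2e+1$. It has no base points, by Clifford's theorem. The map it defines has odd degree and its image has degree at least $e$, so the map is birational. Castelnuovo's bound gives $g\leq6$ if $e=2$, and $g\leq e+3$ if $e\geq3$. This contradicts $g\geq\max(7,2e+2)$.

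If $\deg R-h^0(R)\leq2$, then $h^1(R)\geq g-3\geq4$ and $c(R)\leq 4-h^0(R)$. So the second assertion follows from the first, and the third follows from the second.
\end{proof}

\begin{prop} \label{bundle} Let $\Sigma$, $W$, $\beta$ and $E$ be as in (\ref{defE}). Assume that $s=|\Sigma|$ is $4$ or $5$, that $W$ has dimension $3$, and that $W$ contains no non-zero holomorphic form. If $h^0(E)\geq g+s-2$, then the following hold.
\begin{enumerate}
\item The surface $M$ is trigonal, $\beta=0$, and $h^0(E)=g+s-2$. We denote the unique trigonal pencil by $|T|$.
\item If $s=4$, then $\Sigma$ contains no divisor of $|T|$.
\item Let $p\notin\Sigma$, and let $\eta\in H^0(K+\Sigma+p)$ have a pole at $p$. Suppose that $\eta\cdot H^0(K-p)$ lies in the span of $W\cdot H^0(K)$. If $s=5$ then $\Sigma+p\sim2T$. If $s=4$ then $\Sigma+p$ contains a divisor of $|T|$.
\end{enumerate}
\end{prop}
\begin{proof} We start with an argument of Paranjape and Ramanan \cite{pr}. The cone of decomposable vectors in $\wedge^2H^0(E)$ has dimension $2h^0(E)-3$. This exceeds $g+s-1\geq h^0(L)$. Hence two independent sections of $E$ have wedge product zero, and they lie in a line subbundle $A$. The quotient $Q=E/A$ is generated by global sections. It is non-trivial, because $H^0(E^\vee)$ is the kernel of $W\to H^0(L)$. We thus have an exact sequence
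\begin{equation} \label{AQ}
0\to A\to E\to Q\to0 \, , \qquad h^0(A)\geq2 \, , \quad h^0(Q)\geq2 \, .
\end{equation}
We note the following for later use. If $h^0(Q)=2$, then $W^\vee\to H^0(Q)$ is onto, and its kernel gives a non-zero section $\sigma$ of $A$. As $W$ is the image of $\wedge^2W^\vee$ in $H^0(L)$, we get
\begin{equation} \label{syzygy}
\sigma\cdot H^0(Q)\subset W \, .
\end{equation}

Write $\{A,Q\}=\{R,R'\}$ with $\deg R'\leq\deg R$, and put $b=\deg\beta$. Since $\deg L\leq 2g+3$, we have $\deg R'\leq g+1$. The inequality $h^0(R)+h^0(R')\geq g+s-2$ can be written in the two forms
\begin{gather}
c(R)+c(R')\leq6-s-b \, , \label{first}\\
\deg R'-h^0(R')\leq1-b+h^1(R) \, . \label{second}
\end{gather}

Suppose first that $h^1(R)\geq2$. Then $c(R)\geq1$. Also $c(R')\geq1$, by Clifford's theorem if $R'$ is special and by Riemann-Roch otherwise. So (\ref{first}) forces $s=4$, $b=0$ and $c(R)=c(R')=1$. The bundle $K-R$ has degree $\deg R'-4$ and at least two sections, so $\deg R'\geq7$. Therefore $4\leq h^0(R')\leq g/2+1$, and $h^1(R')=g-h^0(R')\geq3$. This contradicts Lemma \ref{clifford}.

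Suppose next that $h^1(R)=1$. By (\ref{second}) and Lemma \ref{clifford} we have $h^0(R')=2$ and $\deg R'\leq4-b$. The effective bundle $K-R$ has degree $\deg R'-s+b\leq4-s$. Hence $s=4$, $R=K$ and $R'=\oo(\Sigma-\beta)$. Since $h^0(\Sigma)\leq2$, the divisor $\beta$ lies in the base locus of $|\Sigma|$. It is disjoint from $\Sigma$, so $\beta=0$. If $A=K$ and $Q=\oo(\Sigma)$, then (\ref{syzygy}) produces a non-zero holomorphic form in $W$, which is excluded.

We claim that in the other case, where $A=\oo(\Sigma)$ and $Q=K$, the sequence (\ref{AQ}) splits. This leads to the same contradiction. As $h^0(E)\geq g+2$, all sections of $K$ lift to $E$. The extension class is thus a linear form on $H^0(2K-\Sigma)$ that vanishes on the image of
\begin{equation} \label{petri}
H^0(K)\otimes H^0(K-\Sigma)\to H^0(2K-\Sigma) \, .
\end{equation}
The system $|K-\Sigma|$ has degree $2g-6$ and dimension $g-4$. It has no base points, by Lemma \ref{clifford}. If it were not birational, it would factor through $\pp^1$, because $J$ is simple. By completeness $g-4$ would then divide $2g-6$, which is false for $g\geq7$.

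So Petri's argument applies. For a general effective divisor $Z$ of degree $g-5$, the system $|K-\Sigma-Z|$ is a pencil without base points. By the base point free pencil trick, the image of (\ref{petri}) contains $H^0(2K-\Sigma-Z)$. The image also surjects onto the values at $Z$, since $Z$ imposes independent conditions on $|K-\Sigma|$. Thus (\ref{petri}) is onto, and the claim follows.

We conclude that $h^1(R)=0$. Now (\ref{second}) and Lemma \ref{clifford} give $h^0(R')=2$, $\deg R'=3$ and $b=0$. So $R'=T$ and $R=K+\Sigma-T$. Equality holds in (\ref{second}). Hence $h^0(E)=g+s-2$, and (\ref{AQ}) is exact on global sections. This proves (1).

For (2), suppose that $\Sigma=F+z$ with $F\in|T|$. Then $R=K+z$ has the base point $z$, so $A=R$ and $Q=T$. In (\ref{syzygy}), multiply $\sigma$ by the section of $T$ with divisor $F$. The result is a non-zero section of $K+\Sigma$ that lies in $W$ and vanishes on $\Sigma$. It is a holomorphic form, a contradiction.

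For (3), consider the sequence
\[ 0\to E^\vee(p)\to W\otimes\oo(p)\to L(p)\to0 \, , \]
and let $\epsilon\in H^1(E^\vee(p))$ be the coboundary of $\eta$. It is non-zero, because $h^0(\oo(p))=1$ and $\eta\notin W$. The hypothesis says that $\omega\epsilon=0$ in $H^1(E^\vee\otimes K)$ for all $\omega\in H^0(K-p)$. By Serre duality, the map
\[ H^0(K-p)\otimes H^0(E)\to H^0(E\otimes(K-p)) \]
is then not onto. Since (\ref{AQ}) is exact on global sections, the corresponding map for $T$ or for $R$ is not onto either.

For $T$ the kernel is $H^0(K-p-T)$, of dimension $g-3$. The image has dimension $g+1=h^0(K-p+T)$, so this map is onto. For $R$ we use Green's $H^0$-lemma \cite{gr}, Theorem 4.e.1: if a line bundle $P$ has no base points and $h^1(R-P)\leq h^0(P)-2$, then $H^0(P)\otimes H^0(R)\to H^0(P+R)$ is onto. With $P=K-p$ we find $h^1(\Sigma+p-T)\geq g-2$, that is,
\[ h^0(\Sigma+p-T)\geq s-3 \, . \]
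If $s=5$, then $\Sigma+p-T$ is a pencil of degree three, hence equal to $T$. If $s=4$, then $\Sigma+p\sim T+z+z'$ for some points $z,z'$. As $h^0(\Sigma+p)\leq2$, we get $\Sigma+p=F+z+z'$ with $F\in|T|$.
\end{proof}

\section{Proof of Theorem A}

The arithmetic input is the following result, \cite{gh}, Theorem 1.1.

\begin{thm}[Gao-Habegger] \label{rmm} Let $\mathcal{A}$ be an abelian scheme of relative dimension $a$ over a smooth irreducible quasi-projective complex variety. Let $X\subset\mathcal{A}$ be an irreducible subvariety whose multiples are together Zariski dense in $\mathcal{A}$. If the points of $X$ that are torsion in their fibers are Zariski dense in $X$, then $\dim X\geq a$.
\end{thm}

The geometric input is a classification of families with many moduli.

\begin{thm} \label{families} Let $g\geq7$, and let $(M,D)$ be a very general member of a family. Assume that $\End(J)=\zz$, that $r(D)\geq1$, and that
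\begin{equation} \label{many}
\delta(D')\geq g\cdot r(D')\qquad\textrm{for all non-empty } D'\subset D \, .
\end{equation}
Then $D$ satisfies the conclusions stated for $S$ in Theorem A.
\end{thm}

We first deduce Theorem A. Suppose that it fails for every $B$. For each $j$ we then have a $j$-general surface with a packet of order larger than $j$ that violates the conclusions. The sizes of the packets are bounded by \cite{ku}, so we may assume that they all equal $n$. We obtain points $y_j$ of $\mm_{g,n}$. Let $Y$ be a minimal closed subset containing $y_j$ for infinitely many $j$, and discard the other terms. Then $Y$ is irreducible, and every dense open subset of $Y$ contains almost all $y_j$. Let $(M,D)$ be a very general member of $Y$.

For fixed $B$, the members that are not $B$-general form a constructible set, since the graphs of the endomorphisms in question have bounded degree. This set contains only finitely many $y_j$, so it is not dense. Hence $\End(J)=\zz$, and the same holds for the geometric generic fiber. Further $r(D)\geq1$, since otherwise one integer would kill the differences of the marked points on all of $Y$.

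Let $D'\subset D$ with $r=r(D')\geq1$. Choose $r$ independent differences of points of $D'$. They define a section $X$ of the power $\jj^r$ of the jacobian over the smooth locus of $Y_{D'}$. As $\End(J)=\zz$, every proper algebraic subgroup of $J^r$ satisfies a non-trivial linear relation with integer coefficients. So the multiples of $X$ are dense in $\jj^r$. The $y_j$ give a dense set of torsion points on $X$, and Theorem \ref{rmm} yields (\ref{many}).

Theorem \ref{families} now applies. Its conclusions are constructible conditions, so they hold for almost all $y_j$. This contradiction proves Theorem A.

It remains to prove Theorem \ref{families}. In the next three lemmas we assume its hypotheses, with $M$ not hyperelliptic. We also assume that $|D|\geq5$, and that $|D|\geq7$ if $M$ is trigonal. We must show that $D$ is of ramification type. Note that $M$ has no non-trivial automorphism: it would act on $J$ as $-1$, and so be a hyperelliptic involution.

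\begin{lem} \label{rankone} We have $r(D)=1$.
\end{lem}
\begin{proof} Let $D'\subset D$ have five points. If $r(D')=4$, then $\delta(D')\leq3g+2<4g$. If $r(D')=3$, then $D'$ is linear and (\ref{linear}) gives $\delta(D')\leq2g+2<3g$. Both contradict (\ref{many}). Hence $r(D)\leq2$.

Suppose $r(D')=2$, so that $k(D')=2$. If $D'$ is birational, apply Proposition \ref{normal} to a basis of its units. Here $E=L$, so $h^0(E)\leq g+|\Sigma|-1$, and
\[ \delta(D')\leq\delta(\Sigma)+5-|\Sigma|\leq g+2<2g \, . \]
So $D'$ is linear, and (\ref{linear}) and (\ref{many}) give $\deg\pi=3$. Thus $M$ is trigonal, and all units on $D'$ are functions of the trigonal map $\pi$.

Now assume $r(D)=2$. Choose three points whose differences have rank two, and enlarge them to a set $D''\subset D$ of six points. Each of the three new points occurs in the divisor of a unit on that point and the first three. These units are independent, and by the previous paragraph they are functions of the trigonal map. So at least four of its fibers lie in $D''$. Lemma \ref{hurwitz} gives $\delta(D'')\leq2g-1$, contradicting (\ref{many}).
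\end{proof}

\begin{lem} \label{alllinear} Every set $D'\subset D$ of five points with $r(D')=1$ is linear.
\end{lem}
\begin{proof} Suppose that $D'$ is birational. Apply Proposition \ref{normal} to a basis of its units, which has three elements. Then $s=|\Sigma|$ is $4$ or $5$, and
\[ h^0(E)\geq\delta(\Sigma)+3\geq\delta(D')-(5-s)+3\geq g+s-2 \, . \]
By Proposition \ref{bundle}, the surface is trigonal, $\beta=0$ and $h^0(E)=g+s-2$. By (\ref{defE}), the annihilator of $U(\Sigma)$ in $H^1(-K-\Sigma)$ is $H^0(E)/W^\vee$. So $U(\Sigma)$ has codimension $g+s-5$ in $H^0(2K+\Sigma)$.

Let $p\in D\setminus D'$ and put $D''=D'\cup\{p\}$. Then $U(\Sigma)$ has codimension $g+1$ in $H^0(2K+D'')$. Since $\delta(D'')\geq g$, Lemma \ref{tangent} gives
\[ \dim U(D'')/U(\Sigma)\leq1 \, . \]
As $r(D'')=1$, some unit $u$ on $D''$ has a zero or pole at $p$. Put $\eta=du/u$. The polar parts at $p$ of the elements of $\eta\cdot H^0(K)$ already account for one dimension of this quotient. Since $K$ separates points, $\eta$ has no other pole outside $\Sigma$. Moreover $\eta\cdot H^0(K-p)\subset U(\Sigma)$. So part (3) of Proposition \ref{bundle} applies.

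If $s=5$ we get $\Sigma+p\sim2T$. This determines $p$, whereas $D\setminus D'$ has at least two points.

If $s=4$, write $D'=\Sigma\cup\{q\}$. We have $r(\Sigma)=0$, and the unit $u$ shows that $r(\Sigma\cup\{p\})=0$. Also $\Sigma+p=F+z+z'$ with $F\in|T|$. The set $F\cup\{z,q\}$ has five points and rank one, and the zeros and poles of its units form the set $F\cup\{z\}$. By the first paragraph and part (2) of Proposition \ref{bundle}, it is not birational. So it is linear, and its map is totally ramified at the four points of $F\cup\{z\}$. The same holds for $z'$. By Lemma \ref{glue}, a single map $\pi$ is totally ramified at all points of $\Sigma\cup\{p\}$.

Every unit on $\Sigma$ then has a power in $\cc(\pi)$. These units generate $\cc(M)$, so $\cc(M)$ is a Galois extension of $\cc(\pi)$. This contradicts the absence of automorphisms.
\end{proof}

\begin{lem} The set $D$ is of ramification type.
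\end{lem}
\begin{proof} By Lemma \ref{rankone} there is a non-constant function $a\colon D\to\qq$ such that a divisor $\sum n_pp$ of degree zero is torsion if and only if $\sum n_pa(p)=0$. Let $D'$ be a set of five points on which $a$ is not constant. By Lemma \ref{alllinear} it is linear, and it contains four fibers of its map $\pi$. The mean of $a$ over a fiber, counted with multiplicities, is the same number $a_0$ for all four.

There are two possibilities. Either the four fibers are single points, and $a\neq a_0$ at the fifth point. Or three fibers are single points, and $a-a_0$ has opposite signs at the two points of the fourth. So the level sets of $a$ on $D'$ have sizes $(4,1)$ or $(3,1,1)$, and $\pi$ is totally ramified on the largest one.

Let $D_0$ be a largest level set of $a$ on $D$. It has at least three points. Its complement has at most two points: otherwise two points of $D_0$ and three points outside $D_0$ would form a set $D'$ with a level set of size two.

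Fix $p,q\in D_0$ and $z\in D\setminus D_0$. Any further point $p'$ of $D_0$ lies in a set $D'$ of five points containing $p,q,z$. The map of $D'$ is totally ramified at $p,q,p'$. By Lemma \ref{glue} it does not depend on $p'$, up to a M\"obius transformation. So it is totally ramified on all of $D_0$.
\end{proof}

We turn to the hyperelliptic case. Let $\iota$ be the hyperelliptic involution, and let $x\colon M\to\pp^1$ be the quotient map.

\begin{lem} \label{hyper} Consider a family of hyperelliptic surfaces marked with $m$ distinct pairs $p_i,\iota p_i$ of non-Weierstrass points. Let $\delta$ be its dimension. Let $\kappa$ be the rank of the group of relations among the classes $p_i-\iota p_i$ on a very general member.
\begin{enumerate}
\item If $\kappa\geq1$, then $\delta\leq g-1+m$.
\item If $\kappa\geq2$ and $J$ is simple, then $\delta\leq m$.
\end{enumerate}
\end{lem}
\begin{proof} A relation is the divisor of a unit $u$, which we normalize, also on the nearby fibers, by $u\cdot\iota^*u=1$. The form $du/u$ and all holomorphic forms are anti-invariant. So $(du/u)\cdot H^0(K)$ is a space of invariant quadratic differentials, of dimension $g$. The tangent space of the family lies in the invariant part of the deformation space, which has dimension $2g-1+m$. Now (1) follows from Lemma \ref{tangent}.

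For (2), take two independent such units $u_1,u_2$. Their zeros and poles form a set $\Sigma$ of $m'$ conjugate pairs. Each of the other pairs contributes at most one parameter, so it suffices to show that $\delta(\Sigma)\leq m'$.

Suppose that $u_1,u_2$ generate $\cc(M)$. Then $E=L$, and $\rho(v)$ is the form
\[ \frac{v_i(u_1)}{u_1}\,\frac{du_2}{u_2}-\frac{v_i(u_2)}{u_2}\,\frac{du_1}{u_1}\in H^0(K+\Sigma) \, . \]
It is independent of the lifts $v_i$, and therefore invariant under $\iota$. So it comes from a form on $\pp^1$ with at most simple poles at $m'$ given points. Proposition \ref{normal} gives $\delta(\Sigma)\leq m'-1$.

Otherwise $u_1,u_2$ generate a rational field $\cc(t)$, on which $\iota$ acts non-trivially. We may assume $\iota^*t=-t$. Since $x$ and $t$ generate $\cc(M)$, the Castelnuovo-Severi inequality shows that $d=\deg t$ is at least $g+1$. On the $t$-line the divisors of $u_1,u_2$ are independent and anti-invariant. So together they involve $e\geq4$ values, whose preimage is $\Sigma$. The number of these values and the other branch values of $t$ is at most
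\[ e+2g-2+2d-(ed-2m')\leq2g+2-2d+2m'\leq2m' \, . \]
They form a set stable under $t\mapsto-t$, which thus depends on at most $m'$ parameters. Hence again $\delta(\Sigma)\leq m'$.
\end{proof}

Now let $M$ in Theorem \ref{families} be hyperelliptic, and suppose that $D$ contains five non-Weierstrass points. Differences of Weierstrass points are torsion. So there is a set $D'\subset D$ with $r(D')\geq1$ that consists of five non-Weierstrass points and at most one Weierstrass point. The five points belong to $m$ conjugate pairs, where $3\leq m\leq5$. Marking these pairs gives a family as in Lemma \ref{hyper}, of dimension $\delta=\delta(D')$.

For a Weierstrass point $w$ we have $p-\iota p\sim2(p-w)$. It follows that $m-\kappa\leq r(D')+1$, and that $m-\kappa=r(D')$ if $D'$ contains a conjugate pair. From $\delta\leq2g+4$ and (\ref{many}) we get $r(D')\leq2$.

If $m=5$, then $\kappa\geq2$. If $m\leq4$, then $D'$ contains a conjugate pair, so $\kappa\geq1$. Part (1) of Lemma \ref{hyper} gives $\delta\leq g+3<2g$. Hence $r(D')=1$, and again $\kappa\geq2$. In both cases part (2) gives $\delta\leq5<g$, which contradicts (\ref{many}). This completes the proof of Theorem \ref{families}.

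\section{Proof of Theorem B}

Let $B$ be as in Theorem A. A very general member of $\hh_g$, and hence of $\mm_g$, has $\End(J)=\zz$; see for example \cite{za}. The surfaces that are not $B$-general form a constructible set, which is therefore dense in neither space.

We begin with the upper bounds. By Lemma \ref{hurwitz}, the surfaces having a map to $\pp^1$ of degree at most $\max(B,2g+1)$ with two totally ramified points form a constructible set of dimension at most $2g-1$. Remove from $\mm_g$ the closure of this set, the closure of the set of surfaces that are not $B$-general, and the surfaces of gonality at most three. On the remaining open set, a packet with at least five points has order larger than $B$ and is not of ramification type. By Theorem A no such packet exists. This gives the first assertion of (1).

By part (1) of Lemma \ref{hyper} with $m=1$, the hyperelliptic surfaces with a non-Weierstrass point $p$ such that $p-\iota p$ has order at most $B$ form a constructible set of dimension at most $g<2g-1$. For a $B$-general surface outside this set, the packet of the Weierstrass points either contains no further points or has order larger than $B$. So Theorem A gives the first assertion of (3).

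For (2), mark the packets in question. Their sizes $n$ are bounded \cite{ku}. Let $Y$ be one of the finitely many irreducible components of the closures of the resulting subsets of the spaces $\mm_{g,n}$. Its very general member $(M,D)$ has $\End(J)=\zz$ and gonality at least four, and $D$ is not of ramification type. By Theorem A, the integer $B!$ kills the differences of the marked points on a dense subset of $Y$. Hence $r(D)=0$.

If every set of four points of $D$ were linear, its map would be totally ramified at all four points. By Lemma \ref{glue} the set $D$ would then be of ramification type. So some set $\Sigma\subset D$ of four points is birational. As $M$ is not trigonal, Proposition \ref{bundle} gives $h^0(E)\leq g+1$. Then Proposition \ref{normal} gives $\delta(\Sigma)\leq g-2$, and (2) follows.

To construct packets we use the Betti map, as in \cite{acz}. For a section $X$ of an abelian scheme $\mathcal{A}$ of relative dimension $a$, this is the locally defined map from the base to $(\mathbb{R}/\zz)^{2a}$ that gives the coordinates of $X$ in a basis of periods. Assume that the multiples of $X$ are dense in $\mathcal{A}$. By Gao \cite{ga}, Theorem 1.1, the Betti map is a submersion at some point of every non-empty open set, provided that the following condition holds. For each non-zero quotient $\mathcal{A}'$ of $\mathcal{A}$ by an abelian subscheme, after a finite base change, the image of $X$ in the universal abelian variety under the modular map of $\mathcal{A}'$ has dimension at least the relative dimension of $\mathcal{A}'$.

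First take the section $(p_1-p_0,\,p_2-p_0,\,p_3-p_0)$ of $\jj^3$ over $\mm_{g,4}$. Its multiples are dense, since the generic jacobian has only integer endomorphisms and the points vary independently. For $\mathcal{A}'=\jj^3$ the image of the section has dimension $3g+1$. This follows from Torelli's theorem and the fact that $p_1-p_0$ determines $p_0$ and $p_1$ on a non-hyperelliptic surface. Any other non-zero quotient is isogenous to $\jj$ or $\jj^2$. Since an isogeny class contains only countably many jacobians, such a quotient has $3g-3\geq2g$ moduli. So the condition holds.

Next take an irreducible component of the space of hyperelliptic surfaces marked with a Weierstrass point $w$ and two non-conjugate non-Weierstrass points $p_1,p_2$. Consider the section $(p_1-w,\,p_2-w)$ of $\jj^2$. Its multiples are again dense. For $\mathcal{A}'=\jj^2$ its image has dimension $2g+1$. Any other non-zero quotient is isogenous to $\jj$ and has $2g-1\geq g$ moduli. So the condition holds here too.

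In both cases, the Betti image of any non-empty Zariski open subset of the base contains an open subset of the torus. It therefore contains torsion points of order larger than $N$. In the first case we obtain four points in a packet of order larger than $N$. In the second case the packet of the Weierstrass points contains $p_1,\iota p_1,p_2,\iota p_2$ and has order larger than $N$. Together with the upper bounds, this proves the second assertions of (1) and (3).

\end{document}
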